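\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\n}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Elementary Proof of the Rigidity of Strain Tensors\\ on Surfaces of Mixed Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract}\quad We give a short proof of the infinitesimal rigidity lemma of Chen and Yao for annular surfaces whose Gaussian curvature changes sign across a closed curve. In conjugate coordinates, the tangential displacement solves a first-order system of Tricomi type. The lemma follows from an energy inequality and a Carleman inequality for this system, both obtained by integration by parts. No boundary norm of the normal displacement is needed. We also deduce Korn's first inequality for the clamped shell, with the optimal factor $h^{-4/3}$.
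\end{quote}

\section{Introduction and main results}

The stiffness of a clamped shell of thickness $h$ is measured by the best constant in Korn's first inequality. When the middle surface has a single type, the growth of this constant as $h\to0$ is determined by the Gaussian curvature $\kappa$:
\begin{itemize}
\item it is of order $h^{-1}$ if $\kappa>0$ \cite{Ha17,YaoA};
\item it is of order $h^{-4/3}$ if $\kappa<0$ \cite{Ha17,YaoB};
\item it is of order $h^{-3/2}$ if $\kappa=0$ and there are no planar points \cite{GH,YaoA}.
\end{itemize}
Each of these results rests on an estimate of the displacement of the middle surface by its strain. Chen and Yao \cite{CY22,CY26} gave such an estimate for surfaces on which $\kappa$ changes sign, and found the order $h^{-4/3}$ again. Their argument passes through a differentiated system for generalized tensors, the regularity theory of \cite{CY21}, the Fredholm alternative, a compactness--uniqueness argument, and the hyperbolic estimate of \cite{YaoB}. The purpose of this paper is to prove their estimate directly, with none of these tools.

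Let $M\subset\R^3$ be a surface with unit normal $\n$, induced metric $g$, connection $D$ and second fundamental form $\Pi=\nabla\n$. For positive numbers $a,b_0,b_1$ put
\[
\T=\R/a\mathbb Z,\qquad \Sigma=\T\times[-b_0,b_1].
\]
Let $\alpha=\alpha(t,s):\Sigma\to M$ be an embedding, and write
\[
S=\alpha\big(\T\times(-b_0,b_1)\big),\qquad \Gamma_s=\alpha(\T\times\{s\}).
\]
Thus $\partial S=\Gamma_{-b_0}\cup\Gamma_{b_1}$. The hypotheses are those of \cite{CY26}.

\medskip
{\bf Curvature assumptions.}
\begin{gather}
\Pi(\alpha_t,\alpha_t)>0\quad\text{for }-b_0\le s\le0;\label{H1}\\
\kappa<0\ \text{ for }-b_0\le s<0,\qquad \kappa>0\ \text{ for }0<s\le b_1;\label{H2}\\
\kappa=0\ \text{ and }\ D\kappa\neq0\quad\text{on }\Gamma_0.\label{H3}
\end{gather}

{\bf Regularity assumption.} $S$ is of class $C^5$, that is, $M$ and $\alpha$ are $C^5$.

\medskip
Split a displacement $y:S\to\R^3$ as $y=W+w\n$, with $W$ tangent to $S$. Its strain tensor is $\Upsilon(y)=\sym DW+w\Pi$. Equivalently,
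\begin{equation}\label{strain}
\Upsilon(y)(\xi,\eta)=\tfrac12\big(\ip{\nabla_\xi y}{\eta}+\ip{\nabla_\eta y}{\xi}\big)\qquad\text{for }\xi,\eta\in T_xS.
\end{equation}
The main result is the following infinitesimal rigidity lemma.

\begin{thm}\label{t1}
Let $S$ be of class $C^5$ and let \eqref{H1}--\eqref{H3} hold. There is $C>0$ such that every $y=W+w\n\in W^{1,2}(S,\R^3)$ satisfies
\begin{equation}\label{main}
\|W\|^2_{L^2(S)}+\|w\|^2_{[W^{1,2}(S)]'}\le C\big(\|\Upsilon(y)\|^2_{L^2(S)}+\|W\|^2_{L^2(\partial S)}\big).
\end{equation}
\end{thm}

Theorem 1.1 of \cite{CY26} has the additional term $\|w\|^2_{W^{-1,2}(\Gamma_{b_1})}$ on the right, so it follows from \eqref{main}. The form \eqref{main} is the one stated in the earlier preprint \cite{CY22}. The other two theorems of \cite{CY26} are consequences.

\begin{thm}\label{t2}
Under the same assumptions, every $y=W+w\n\in W^{1,2}(S,\R^3)$ with $W=0$ on $\partial S$ satisfies
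\[
\|w\|^2_{L^2(S)}\le C\big(\|Dw\|_{L^2(S)}\|\Upsilon(y)\|_{L^2(S)}+\|\Upsilon(y)\|^2_{L^2(S)}\big).
\]
\end{thm}

{\bf Application to thin shells.} Let $\Omega_h=\{x+r\n(x): x\in S,\ |r|<h/2\}$. Its lateral boundary consists of the points $x+r\n(x)$ with $x\in\partial S$ and $|r|<h/2$.

\begin{thm}\label{t3}
Under the same assumptions, there are $C,h_0>0$ such that
\begin{equation}\label{korn}
\|\nabla y\|^2_{L^2(\Omega_h)}\le Ch^{-4/3}\|\sym\nabla y\|^2_{L^2(\Omega_h)}
\end{equation}
whenever $0<h<h_0$ and $y\in W^{1,2}(\Omega_h,\R^3)$ vanishes on the lateral boundary. The exponent $4/3$ cannot be lowered.
\end{thm}

Section 2 reduces Theorem \ref{t1} to an estimate for a $2\times2$ system, and Section 3 proves that estimate. These two sections are self-contained. Section 4 derives Theorems \ref{t2} and \ref{t3}. Its only outside input is Korn's interpolation inequality, which holds whatever the curvature.

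\subsection{Outline of the proof}

In suitable coordinates the components $Z=(u,v)$ of $W$ satisfy
\[
u_s+v_t=O(|Z|+|\Upsilon(y)|),\qquad v_s-Ku_t=O(|Z|+|\Upsilon(y)|),
\]
where $K$ is a positive multiple of $\kappa$. We cut $S$ along a curve lying slightly inside the elliptic region. An energy inequality, started at $\Gamma_{-b_0}$, bounds $Z$ below the cut by the data and a fixed multiple of $Z$ above the cut. A Carleman inequality, started at $\Gamma_{b_1}$, bounds $Z$ above the cut by the data and an \emph{arbitrarily small} multiple of $Z$ below it. Substituting one bound into the other ends the proof.

The ingredients have classical sources. Eliminating $w$ is standard in the theory of infinitesimal bendings \cite{Ve}. The energy inequality is an instance of Friedrichs' method for the Tricomi equation \cite{Fr}. That method was applied to a clean change of sign of the curvature by Lin \cite{Lin}, and to the present surfaces in \cite[Section 2]{CY21}, which is the closest precedent for Lemma \ref{energy}. Exponential weights for planar elliptic systems go back to Carleman \cite{Ca}, and the convex choice of the exponent is standard \cite{Ho}.

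The usual Carleman identity has a boundary term containing a tangential derivative of the unknown (see, for example, \cite{IUY}), and such a term is not allowed in \eqref{main}. We avoid it by putting the distance to $\Gamma_{b_1}$ into the multiplier. This step, and the coupling of the two inequalities, take the place of the functional analysis in \cite{CY22,CY26}.

\section{The strain equations in conjugate coordinates}

Functions on $\overline S$ are identified with functions on $\Sigma$ through $\alpha$. Integrals over subsets of $\Sigma$ are taken with respect to $dt\,ds$. The letter $C$ denotes constants that depend only on $S$ and $\alpha$.

\begin{lem}\label{coord}
After a $C^3$ change of parameters that preserves $s$, we have $\Pi(\alpha_t,\alpha_t)>0$ and $\Pi(\alpha_t,\alpha_s)=0$ on $\Sigma$. The function $K=\Pi(\alpha_s,\alpha_s)/\Pi(\alpha_t,\alpha_t)$ is then $C^2$, and
\begin{equation}\label{K}
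K<0\ \text{ for }s<0,\qquad K>0\ \text{ for }s>0,\qquad K_s>0\ \text{ for }s=0.
\end{equation}
\end{lem}

\begin{proof}
The function $\Pi(\alpha_t,\alpha_t)$ cannot vanish where $\kappa>0$. By \eqref{H1} and continuity it is positive on all of $\Sigma$. Hence $\beta=-\Pi(\alpha_t,\alpha_s)/\Pi(\alpha_t,\alpha_t)$ belongs to $C^3(\Sigma)$. Solve
\[
\theta_s=\beta(\theta,s),\qquad\theta(t,0)=t.
\]
Since $\T$ is compact, the solution exists for all $s\in[-b_0,b_1]$, and $(t,s)\mapsto(\theta(t,s),s)$ is a $C^3$ diffeomorphism of $\Sigma$. The map $\alpha(\theta(t,s),s)$ has partial derivatives $\theta_t\alpha_t$ and $\alpha_s+\beta\alpha_t$, which are $\Pi$-orthogonal. We call this map $\alpha$ from now on. Then
\[
K=\kappa\,|\alpha_t\times\alpha_s|^2/\Pi(\alpha_t,\alpha_t)^2 ,
\]
so \eqref{H2} gives the sign of $K$. On $\Gamma_0$ we have $\kappa_t=0$, hence $\kappa_s\ne0$ by \eqref{H3}, and $\kappa_s>0$ by \eqref{H2}.
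\end{proof}

For $Z=(u,v):\Sigma\to\R^2$ define
\[
LZ=(u_s+v_t,\ v_s-Ku_t).
\]

\begin{lem}\label{system}
Let $y=W+w\n\in C^2(\overline S,\R^3)$, and put $Z=(u,v)=(\ip{y}{\alpha_t},\ip{y}{\alpha_s})$. Then $C^{-1}|W|\le|Z|\le C|W|$, and
\begin{gather}
|LZ|\le C(|Z|+|\Upsilon(y)|)\quad\text{on }\Sigma,\label{ineq}\\
\|w\|_{[W^{1,2}(S)]'}\le C\big(\|\Upsilon(y)\|_{L^2(S)}+\|W\|_{L^2(S)}\big).\label{normal}
\end{gather}
\end{lem}

\begin{proof}
The first claim holds because $\alpha_t,\alpha_s$ is a frame on the compact set $\overline S$. Let $U_{ij}$ be the components of $\Upsilon(y)$ in this frame. By \eqref{strain},
\[
u_t=U_{11}+\ip{y}{\alpha_{tt}},\qquad u_s+v_t=2U_{12}+2\ip{y}{\alpha_{ts}},\qquad v_s=U_{22}+\ip{y}{\alpha_{ss}}.
\]
The normal components of $\alpha_{tt},\alpha_{ts},\alpha_{ss}$ are the entries of $-\Pi$. By Lemma \ref{coord}, the vectors $\alpha_{ts}$ and $\alpha_{ss}-K\alpha_{tt}$ are therefore tangent to $S$. So
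\[
LZ=\big(2U_{12}+2\ip{W}{\alpha_{ts}},\ U_{22}-KU_{11}+\ip{W}{\alpha_{ss}-K\alpha_{tt}}\big),
\]
which gives \eqref{ineq}.

The equation for $u_t$ reads $\Pi(\alpha_t,\alpha_t)w=U_{11}+\ip{W}{\alpha_{tt}}-u_t$. Put $j=|\alpha_t\times\alpha_s|/\Pi(\alpha_t,\alpha_t)$. Integration by parts in the periodic variable $t$ gives, for $z\in W^{1,2}(S)$,
\[
\int_Swz\,dg=\int_\Sigma\Big[\big(U_{11}+\ip{W}{\alpha_{tt}}\big)jz+u\,(jz)_t\Big].
\]
This proves \eqref{normal}.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $y$ and $Z=(u,v)$ be as in Lemma \ref{system}. Put
\[
F=|\Upsilon(y)|,\qquad J=\int_\Sigma F^2+\int_{\partial\Sigma}|Z|^2\,dt .
\]
We shall show that $\int_\Sigma|Z|^2\le CJ$, using only \eqref{K} and \eqref{ineq}.

\begin{lem}\label{energy}
There are $\delta\in(0,b_1/3)$ and $C_0>0$, independent of $y$, such that the integrals
\[
I_-=\int_{s<2\delta}|Z|^2,\qquad I_+=\int_{s>2\delta}|Z|^2
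\]
satisfy
\begin{equation}\label{E}
I_-\le C_0(I_++J).
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1.} Write $(f_1,f_2)=LZ$ and $E(s)=\int_\T(v^2-Ku^2)\,dt$. We have
\[
(v^2-Ku^2)_s=2vf_2-2Kuf_1+2K(uv)_t-K_su^2 ,
\]
and therefore
\[
E'=\int_\T(R-K_su^2)\,dt,\qquad R=2vf_2-2Kuf_1-2K_tuv.
\]
By \eqref{K} and compactness, there are $\lambda_0,\varepsilon>0$ such that $K_s+\lambda_0|K|\ge3\varepsilon$ for $s\le0$. By \eqref{ineq} and Young's inequality, there is $C_1>0$ such that
\[
|R|\le C(|v|+|Ku|)(|Z|+F)\le F^2+\varepsilon|Z|^2+C_1(v^2+K^2u^2).
\]
Hence, for every $\lambda$,
\begin{equation}\label{E1}
E'-\lambda E\le\int_\T\Big[F^2+\varepsilon|Z|^2-(\lambda-C_1)v^2-(K_s-\lambda K-C_1K^2)u^2\Big]dt.
\end{equation}

{\bf Step 2.} Fix $\lambda$ with $\lambda\ge C_1+2\varepsilon$ and $\lambda\ge\lambda_0+C_1\max|K|$. For $s\le0$ we have $K=-|K|$, so
\[
K_s-\lambda K-C_1K^2\ge K_s+\lambda_0|K|\ge3\varepsilon .
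\]
By continuity, there is $\delta\in(0,b_1/3)$ such that the left side is at least $2\varepsilon$ for $s\le3\delta$. For such $s$, \eqref{E1} gives
\[
(e^{-\lambda s}E)'+\varepsilon e^{-\lambda s}\int_\T|Z|^2dt\le e^{-\lambda s}\int_\T F^2dt .
\]
Integrate from $-b_0$ to $r\in[2\delta,3\delta]$, and use $|E|\le C\int_\T|Z|^2dt$ at both ends. This yields
\[
I_-\le C\Big(J+\int_\T|Z(t,r)|^2dt\Big).
\]
Averaging over $r\in[2\delta,3\delta]$ proves \eqref{E}.
\end{proof}

Keep this $\delta$. On $\Sigma_\delta=\T\times[\delta,b_1]$ the function $m=1/K$ is positive and $C^2$. Choose $\mu\ge1$ with $\mu m+m_s\ge1$ on $\Sigma_\delta$, and set $\varphi(s)=e^{\mu s}$. Then
\begin{equation}\label{weight}
\varphi''\ge1,\qquad (m\varphi')_s=\varphi'\,(\mu m+m_s)\ge1\qquad\text{on }\Sigma_\delta.
\end{equation}

\begin{lem}\label{carleman}
There is $C>0$ such that, for all $\tau>0$ and all $Y\in C^2(\Sigma_\delta,\R^2)$ vanishing at $s=\delta$,
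\[
\sqrt\tau\int_{\Sigma_\delta}e^{2\tau\varphi}|Y|^2\le C\int_{\Sigma_\delta}e^{2\tau\varphi}\big(|LY|^2+|Y|^2\big)+Ce^{2\tau\varphi(b_1)}\int_\T|Y(t,b_1)|^2dt .
\]
\end{lem}

\begin{proof}
{\bf Step 1.} Put $P=(p,q)=e^{\tau\varphi}Y$, $f=(f_1,f_2)=e^{\tau\varphi}LY$ and $\rho=b_1-s$. Then
\[
f_1=p_s-\tau\varphi'p+q_t,\qquad mf_2=m(q_s-\tau\varphi'q)-p_t .
\]
Multiply the first equation by $2\rho p_s-p$ and the second by $2\rho q_s-q$, and add. Since $\rho'=-1$, the sum $G=f_1(2\rho p_s-p)+mf_2(2\rho q_s-q)$ satisfies
\begin{align*}
G={}&2\rho(p_s^2+mq_s^2)-\tfrac12\big[(p^2)_s+m(q^2)_s\big]-\tau\varphi'\big[(\rho p^2)_s+m(\rho q^2)_s\big]\\
&+\big[\rho(pq_t-qp_t)\big]_s+\big[\rho(qp_s-pq_s)\big]_t .
\end{align*}
The second line has integral zero over $\Sigma_\delta$, because $\rho=0$ at $s=b_1$, $P=0$ at $s=\delta$, and $t$ is periodic. Integrating the first line by parts in $s$, we obtain
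\begin{multline*}
\int_{\Sigma_\delta}\rho\Big[2p_s^2+2mq_s^2+\tau\varphi''p^2+\tau(m\varphi')_sq^2\Big]\\
=\int_{\Sigma_\delta}\big(G-\tfrac12m_sq^2\big)+\tfrac12\int_\T(p^2+mq^2)(t,b_1)\,dt .
\end{multline*}
By the definition of $G$ and Young's inequality, $G\le\rho(p_s^2+mq_s^2)+C(|f|^2+|P|^2)$. Together with \eqref{weight}, this gives
\begin{equation}\label{C1}
\int_{\Sigma_\delta}\rho\big(|P_s|^2+\tau|P|^2\big)\le C\int_{\Sigma_\delta}\big(|f|^2+|P|^2\big)+C\int_\T|P(t,b_1)|^2dt ,
\end{equation}
with $C$ independent of $\tau$.

{\bf Step 2.} The function $\rho|P|^2$ vanishes at both ends of $\Sigma_\delta$, so its $s$-derivative has integral zero. Thus
\[
\sqrt\tau\int_{\Sigma_\delta}|P|^2=2\sqrt\tau\int_{\Sigma_\delta}\rho\ip{P}{P_s}\le\int_{\Sigma_\delta}\rho\big(|P_s|^2+\tau|P|^2\big).
\]
The lemma now follows from \eqref{C1}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
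By \eqref{strain} and the trace theorem, both sides of \eqref{main} are continuous on $W^{1,2}(S,\R^3)$. So we may assume $y\in C^2(\overline S,\R^3)$, and then $Z\in C^2(\Sigma,\R^2)$.

Take a smooth function $\chi(s)$ equal to $0$ for $s\le\delta$ and to $1$ for $s\ge2\delta$. Apply Lemma \ref{carleman} to $Y=\chi Z$. Since $LY=\chi LZ+\chi'Z$, \eqref{ineq} gives $|LY|+|Y|\le C(|Z|+F)$. As $\varphi$ is increasing, there is $C_2>0$, independent of $\tau$ and $y$, such that
\[
\sqrt\tau\int_{s>2\delta}e^{2\tau\varphi}|Z|^2\le C_2\Big(\int_{s>2\delta}e^{2\tau\varphi}|Z|^2+e^{2\tau\varphi(2\delta)}I_-+e^{2\tau\varphi(b_1)}J\Big).
\]
Fix $\tau$ by $\sqrt\tau=C_2+C_2C_0+1$. Move the first term on the right to the left, use $\varphi\ge\varphi(2\delta)$ for $s>2\delta$, and divide by $e^{2\tau\varphi(2\delta)}$. With \eqref{E} we get
\[
(C_2C_0+1)I_+\le C_2I_-+CJ\le C_2C_0I_++CJ .
\]
Hence $I_+\le CJ$, and then $I_-\le CJ$ by \eqref{E}. Since $|Z|$ is comparable to $|W|$, this is the bound for $W$ in \eqref{main}. The bound for $w$ follows from \eqref{normal}.
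\end{proof}

\section{Proofs of Theorems \ref{t2} and \ref{t3}}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
By Theorem \ref{t1},
\begin{equation}\label{w}
\|w\|_{L^2(S)}^2\le\|w\|_{[W^{1,2}(S)]'}\|w\|_{W^{1,2}(S)}\le C\|\Upsilon(y)\|_{L^2(S)}\big(\|w\|_{L^2(S)}+\|Dw\|_{L^2(S)}\big).
\end{equation}
Young's inequality absorbs the term containing $\|w\|_{L^2(S)}$ on the right.
\end{proof}

For Theorem \ref{t3} we use Korn's interpolation inequality in the form of \cite[Theorem 1.1]{YaoA}; see also \cite{Ha18}. Let $S$ be any bounded region with regular boundary in a $C^3$ surface. Then there are $C,h_0>0$ such that, with all norms in $L^2(\Omega_h)$,
\begin{equation}\label{interp}
\|\nabla y\|^2\le C\big(h^{-1}\|\ip{y}{\n}\|\,\|\sym\nabla y\|+\|y\|^2+\|\sym\nabla y\|^2\big)
\end{equation}
for $0<h<h_0$ and all $y\in W^{1,2}(\Omega_h,\R^3)$ with $\ip{y}{\n}=0$ on the lateral boundary. The passage from \eqref{main} and \eqref{interp} to \eqref{korn} follows \cite{Ha17,YaoB}. The test fields in Step 2 are of the kind used there, which go back to \cite{TS}.

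\begin{proof}[\bf Proof of Theorem \ref{t3}]
{\bf Step 1. The inequality.} We may assume $\|\nabla y\|=1$. Put $e=\|\sym\nabla y\|\le1$. For almost every $r$, the field $y^r(x)=y(x+r\n(x))$ lies in $W_0^{1,2}(S,\R^3)$. By \eqref{main}, \eqref{w} and Poincar\'e's inequality,
\[
\|y^r\|^2_{L^2(S)}\le C\|\Upsilon(y^r)\|_{L^2(S)}\|\nabla y^r\|_{L^2(S)} .
\]
For tangent $\xi$ we have $\nabla_\xi y^r=(\nabla y)(\xi+r\nabla_\xi\n)$. Hence
\[
|\nabla y^r|\le C|\nabla y|,\qquad|\Upsilon(y^r)|\le|\sym\nabla y|+Ch|\nabla y|.
\]
Integration in $r$ gives $\|y\|^2\le C(e+h)$, and \eqref{interp} becomes
\[
1\le C\big(h^{-1}e\sqrt{e+h}+e+h\big).
\]
If $e\le ch^{2/3}$ with $c,h\le1$, the right side is at most $2C(c+h^{2/3})$. This is less than $1$ when $c$ and $h$ are small. Therefore $e>ch^{2/3}$ for a fixed $c>0$ and all small $h$, which is \eqref{korn}.

{\bf Step 2. Optimality.} On a small open subset of $S$ where $\kappa<0$, choose a $C^3$ function $\psi$, with $D\psi\neq0$, whose level sets are asymptotic curves. The quadratic form $\Pi$ vanishes on their tangents, so $\Pi=\sym(B\otimes D\psi)$ for a $C^2$ tangent field $B$. Let $\zeta\not\equiv0$ be a $C^3$ function with compact support in that subset. Put $N=h^{-1/3}$ and
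\[
Y=\zeta\big(N^{-1}\sin(N\psi)B-\cos(N\psi)\n\big).
\]
Then $\Upsilon(Y)=N^{-1}\sin(N\psi)\sym D(\zeta B)=O(N^{-1})$. Define a tangent field $\Theta$ by $\ip{\Theta}{\xi}=\ip{\nabla_\xi Y}{\n}$ for tangent $\xi$. We have
\[
\Theta=N\zeta\sin(N\psi)D\psi+O(1),\qquad\nabla Y=O(N),\qquad\nabla\Theta=O(N^2).
\]
The field $y(x+r\n)=Y(x)-r\Theta(x)$ vanishes on the lateral boundary. It satisfies
\[
(\nabla y)\n=-\Theta,\qquad(\nabla y)\xi=\nabla_\xi Y+O(hN^2)\quad\text{for unit tangent }\xi .
\]
So the tangential block of $\sym\nabla y$ is $\Upsilon(Y)+O(hN^2)$, its mixed entries are $O(hN^2)$, and its normal entry is $0$. Since $hN^2=N^{-1}$, we get $\|\sym\nabla y\|^2\le ChN^{-2}$.

On the other hand, the Riemann--Lebesgue lemma shows that $N^{-2}\int_S|\Theta|^2dg$ tends to $\frac12\int_S\zeta^2|D\psi|^2dg>0$. Thus $\|\nabla y\|^2\ge C^{-1}hN^2$ for small $h$, and
\[
\|\nabla y\|^2\ge C^{-1}N^4\|\sym\nabla y\|^2=C^{-1}h^{-4/3}\|\sym\nabla y\|^2 .\qedhere
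\]
\end{proof}

\end{document}
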